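\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\cptops}{\mathcal{K}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\KK}{\mathit{KK}}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{K-theory of cocycle deformations by twisting of Kasparov cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamashita's theorem that deformation by a real $2$-cocycle preserves the K-groups of a C$^*$-algebra with a coaction of a discrete group, when the group satisfies the Baum--Connes conjecture with coefficients. The isomorphism comes from an explicit bijection of Kasparov cycles, which changes the group action and keeps the module and the operator. It needs no homotopy of cocycles and no reduction to finite subgroups.
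\end{abstract}

\maketitle

\section{Introduction}

The product of an algebra graded by a group $\Gamma$ can be deformed by a $2$-cocycle $\omega$ on $\Gamma$: the product of elements of degrees $g$ and $h$ is multiplied by $\omega(g,h)$. For a C$^*$-algebra $A$ with a coaction of $C^*_r(\Gamma)$, this leads to the algebra $A_\omega$ studied by Yamashita~\cite{Yam}. The noncommutative tori, Rieffel's deformations along torus actions, and the twisted reduced group algebras are all of this form.

The main theorem of~\cite{Yam} says that $K_*(A_\omega) \simeq K_*(A)$ if $\Gamma$ satisfies the Baum--Connes conjecture with coefficients and $\omega = e^{i\omega_0}$ for an $\R$-valued cocycle $\omega_0$. The case of twisted group algebras is due to Echterhoff, L\"uck, Phillips, and Walters~\cite{ELPW}. The theorem was extended to locally compact groups by Bhowmick, Neshveyev, and Sangha~\cite{BNS}, and further by Buss and Echterhoff~\cite{BE23,BE24}.

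The proofs that we know at this level of generality follow the plan of~\cite{ELPW}. After presenting $A_\omega$ stably as a crossed product, one builds a field of $\Gamma$-algebras over $[0,1]$ from the cocycles $e^{i\theta\omega_0}$. One trivializes this field over each finite subgroup and applies the Green--Julg theorem. To return from the finite subgroups to $\Gamma$, one invokes the going-down principle of Chabert, Echterhoff, and Oyono-Oyono~\cite{CEO} in the form of~\cite[Proposition~1.6]{ELPW}, which is a substantial theorem in its own right.

In this paper we prove Yamashita's theorem (Theorem~\ref{thm:main}) keeping only the crossed product presentation, and replacing the other steps by one formula. The algebras $A$ and $A_\omega$ are stably the crossed products of one algebra $B$ by two actions, which differ by unitaries $w_g$ satisfying the $1$-cocycle identity up to the scalar $\overline{\omega}$. Averaging $\omega_0$ against probability measures on $\Gamma$ gives unitary functions $u_g$ on the Rips complexes with the same defect. If $U$ is the action of $\Gamma$ on a Kasparov cycle, the two defects cancel in
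\[
\tilde U_g \xi = u_g (U_g \xi) w_g^*.
\]
This identifies the domains of the two assembly maps, for any $\Gamma$. Apart from the definitions and the naturality of the assembly map, all we need from KK-theory is that cycles can be taken to be nondegenerate.

The closest precedent is the work of Mathai~\cite{Mat} on twisted group algebras; see also Carey, Hannabuss, Mathai, and McCann~\cite{CHMM}. The idea that a real cocycle is trivialized by phase functions on a proper $\Gamma$-space is taken from there: in~\cite[Sections~1 and~3]{Mat} such phases define projective actions on spinors, and hence a twisted assembly map on the untwisted K-homology. What we add is that the phases can be applied to arbitrary Kasparov cycles with coefficients, where the operation has an evident inverse. The crossed product presentation is not new. It is a form of the Takesaki--Takai duality for the twisted dual action of~\cite{Kpz,Yam}, see also~\cite{BNS}, and we include a direct proof.

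\section{Preliminaries}

Tensor products of C$^*$-algebras are minimal, and $\MA(B)$ is the multiplier algebra of $B$. The discrete group $\Gamma$ is countable, as is understood in the formulation of the Baum--Connes conjecture~\cite{BCH} and in its use in~\cite{Yam}. We write $\cptops$ for the compact operators on $\ell^2(\Gamma)$ and $e_{s,t}$ for the matrix units, and we put $\lambda_k \delta_t = \delta_{kt}$ and $\rho_k \delta_t = \delta_{tk^{-1}}$.

Crossed products are reduced. Thus, if $\beta$ is an action of $\Gamma$ on an algebra $B$ represented faithfully on a Hilbert space, $B \rtimes_\beta \Gamma$ is the closed span of the operators
\begin{equation}\label{eq:regular}
\sum_{r \in \Gamma} e_{r,r}\lambda_k \otimes \beta_{r^{-1}}(b) \quad (b \in B,\ k \in \Gamma).
\end{equation}

\subsection{Cocycles and perturbation of actions}

An $\R$-valued $2$-cocycle on $\Gamma$ is a function $\omega_0 \colon \Gamma \times \Gamma \to \R$ with
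\begin{equation}\label{eq:cocycle}
\omega_0(t,g) + \omega_0(tg,h) = \omega_0(g,h) + \omega_0(t,gh).
\end{equation}
The $\U(1)$-valued $2$-cocycles are defined by the multiplicative form of this identity. No normalization will be needed. For a $\U(1)$-valued cocycle $\omega$, we put $\lambda^{(\omega)}_g \delta_t = \omega(g,t)\delta_{gt}$. Then $\lambda^{(\omega)}_g \lambda^{(\omega)}_h = \omega(g,h) \lambda^{(\omega)}_{gh}$, and the closed span of these unitaries is the algebra $C^*_{r,\omega}(\Gamma)$.

Let $\beta$ be an action of $\Gamma$ on $B$, and let $\sigma$ be a $\U(1)$-valued $2$-cocycle. We call a family $(w_g)_{g\in\Gamma}$ of unitaries in $\MA(B)$ a \emph{$\beta$-cocycle with defect $\sigma$} if
\[
w_g \beta_g(w_h) = \sigma(g,h) w_{gh} \quad (g,h \in \Gamma).
\]
Since the defect is scalar, $\beta^w_g = \Ad_{w_g} \circ \beta_g$ is again an action. Taking adjoints, we see that $(w_g^*)_g$ is a $\beta^w$-cocycle with defect $\overline{\sigma}$. It perturbs $\beta^w$ back to $\beta$.

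\subsection{Coactions}

A \emph{$C^*_r(\Gamma)$-C$^*$-algebra} is a C$^*$-algebra $A$, not necessarily separable, with an injective homomorphism $\alpha \colon A \to C^*_r(\Gamma) \otimes A$ which is a coaction for the coproduct $\lambda_g \mapsto \lambda_g \otimes \lambda_g$, such that $(C^*_r(\Gamma) \otimes 1)\alpha(A)$ spans a dense subspace of $C^*_r(\Gamma) \otimes A$. The elements of
\[
A_g = \{ a \in A \mid \alpha(a) = \lambda_g \otimes a \}
\]
are said to be \emph{homogeneous of degree $g$}. We have $A_g A_h \subset A_{gh}$ and $A_g^* = A_{g^{-1}}$. Slicing the density condition by the standard trace of $C^*_r(\Gamma)$ shows that the homogeneous elements span a dense subspace of $A$.

\subsection{Kasparov cycles and the assembly map}
\label{sec:KK}

Let $X$ be a second countable locally compact $\Gamma$-space, and write $(g\cdot f)(x) = f(g^{-1}x)$ for functions on $X$. Let $\beta$ be an action on a separable C$^*$-algebra $B$. A \emph{cycle} $(E,F,U)$ for $(X; B, \beta)$ consists of a countably generated graded Hilbert $B$-module $E$ with a representation of $C_0(X)$ by even adjointable operators, an odd adjointable operator $F$, and an action $U$ of $\Gamma$ on $E$ by even linear maps, such that
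\begin{gather}
U_g(f \xi b) = (g \cdot f)(U_g \xi)\beta_g(b), \qquad \langle U_g \xi, U_g \eta \rangle = \beta_g(\langle \xi, \eta\rangle), \label{eq:covariant}\\
[F,f],\quad (F^2 - 1)f,\quad (F - F^*)f \quad \text{are compact}, \label{eq:fredholm}\\
(U_g F U_g^{-1} - F) f \quad \text{is compact} \label{eq:invariant}
\end{gather}
for all $f \in C_0(X)$, $b \in B$, $\xi, \eta \in E$, and $g \in \Gamma$. A homotopy is a cycle with coefficients in $C([0,1],B)$. The homotopy classes form the group $\KK^\Gamma_0(C_0(X),B)$~\cite{Kas}, and $\KK^\Gamma_1$ is obtained by replacing $B$ with $C_0(\R,B)$.

A cycle is \emph{nondegenerate} if $C_0(X)E$ is dense in $E$. Any cycle is homotopic to its nondegenerate part $\overline{C_0(X)E}$, equipped with an $F$-connection, which is unique up to a linear homotopy~\cite[Lemma~3.3]{Mey}. As this applies to homotopies as well, we may and do assume that all cycles and homotopies are nondegenerate. Then $E$ is a $C_b(X)$-$\MA(B)$-bimodule, the adjointable operators are $\MA(B)$-linear, and~\eqref{eq:covariant} holds for $f \in C_b(X)$ and $b \in \MA(B)$.

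For a finite set $S \subset \Gamma$, the \emph{Rips complex} $P_S$ is the space of probability measures on $\Gamma$ supported in some left translate of $S$. It is a locally finite simplicial complex, with the proper cocompact action $(g\mu)(s) = \mu(g^{-1}s)$. Every proper cocompact $\Gamma$-space maps equivariantly to some $P_S$ by means of a cut-off function, and two such maps are linearly homotopic in a larger Rips complex. This gives the usual description
\[
\Ktop_*(\Gamma; B, \beta) = \varinjlim_S \KK^\Gamma_*(C_0(P_S), B)
\]
of the topological K-theory. The group $\Gamma$ satisfies the \emph{Baum--Connes conjecture with coefficients}~\cite[Section~9]{BCH} if the assembly map
\[
\Ktop_*(\Gamma; B, \beta) \to K_*(B \rtimes_\beta \Gamma)
\]
is bijective for every separable $(B,\beta)$. This map is natural for equivariant homomorphisms, and we will not need its construction.

\section{Deformed algebras and their K-theory}

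\subsection{Definition and crossed product presentation}
\label{sec:presentation}

Let $A$ be a $C^*_r(\Gamma)$-C$^*$-algebra, and let $\omega$ be a $\U(1)$-valued $2$-cocycle on $\Gamma$.

\begin{dfn}
The \emph{$\omega$-deformation} of $A$ is the C$^*$-algebra
\[
A_\omega = \clspan \{ \lambda^{(\omega)}_g \otimes a \mid g \in \Gamma,\ a \in A_g \} \subset C^*_{r,\omega}(\Gamma) \otimes A.
\]
\end{dfn}

For the trivial cocycle this is $\alpha(A) \simeq A$.

\begin{rmk}
The original definition in~\cite{Yam} uses a braided tensor product. For completeness we recall why it gives the same algebra, cf.~\cite[Proposition~2]{Yam}. Put $W = \sum_t e_{t,t} \otimes \lambda^{(\overline\omega)}_t$. The braided tensor product of $A$ and $C^*_{r,\overline\omega}(\Gamma)$ is generated by the elements
\[
\alpha(a)_{12} \bigl(W^*(1 \otimes \lambda^{(\overline\omega)}_h) W\bigr)_{13} \quad (g,h \in \Gamma,\ a \in A_g).
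\]
It has a coaction for which this element is of degree $gh$, and the deformation is defined as the part of degree $e$. Conjugation by $W_{13}$ sends the above element to $\lambda^{(\omega)}_g \otimes a \otimes \lambda^{(\overline\omega)}_g \lambda^{(\overline\omega)}_h$. Hence it identifies the braided tensor product with $A_\omega \otimes C^*_{r,\overline\omega}(\Gamma)$, graded by the last factor, and the part of degree $e$ with $A_\omega \otimes 1$.
\end{rmk}

Consider the C$^*$-algebra
\[
B_A = \clspan \{ e_{gt,t} \otimes a \mid g,t \in \Gamma,\ a \in A_g \} \subset \cptops \otimes A
\]
with the action $\beta_k = \Ad_{\rho_k \otimes 1}$. This is the crossed product by $\alpha$ with the dual action, and it does not involve $\omega$. The functions $m \in \ell^\infty(\Gamma)$ act on the first leg as multipliers of $B_A$, and $\beta_k(m)(t) = m(tk)$. The cocycle identity for $\omega$ therefore says that the functions
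\begin{equation}\label{eq:w}
w_k(t) = \overline{\omega(t,k)}
\end{equation}
form a $\beta$-cocycle with defect $\overline\omega$.

\begin{prop}\label{prop:duality}
There are isomorphisms $B_A \rtimes_{\beta^w} \Gamma \simeq \cptops \otimes A_\omega$ and $B_A \rtimes_\beta \Gamma \simeq \cptops \otimes A$, which are natural for equivariant inclusions in the variable $A$.
\end{prop}

\begin{proof}
The second isomorphism is the case $\omega = 1$ of the first. For the first, note that $B_A$ is the closed span of the elements $b = \lambda^{(\omega)}_g e_{t,t} \otimes a$ with $a \in A_g$. The unitary $(w_k\rho_k)^* \colon \delta_x \mapsto \omega(x,k)\delta_{xk}$ commutes with $\lambda^{(\omega)}_g$ by the cocycle identity. Hence $\beta^w_{r^{-1}}(b) = \lambda^{(\omega)}_g e_{tr,tr} \otimes a$. If $A$ is represented faithfully on a Hilbert space, the operator~\eqref{eq:regular} for the action $\beta^w$ is thus
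\[
\delta_r \otimes \delta_x \otimes \xi \mapsto
\begin{cases}
\omega(g,x)\, \delta_{kr} \otimes \delta_{gx} \otimes a\xi & \text{if } xr^{-1} = tk,\\
0 & \text{otherwise.}
\end{cases}
\]
After the change of basis $\delta_r \otimes \delta_x \mapsto \delta_{xr^{-1}} \otimes \delta_x$, it becomes $e_{gt,tk} \otimes \lambda^{(\omega)}_g \otimes a$. For each fixed $g$, the pair $(gt,tk)$ runs through all of $\Gamma \times \Gamma$, so these operators have closed span $\cptops \otimes A_\omega$. Naturality is clear from this formula.
\end{proof}

\subsection{Twisting of Kasparov cycles}

From now on, $\omega = e^{i\omega_0}$ for an $\R$-valued $2$-cocycle $\omega_0$. For $g \in \Gamma$ and a finitely supported probability measure $\mu$ on $\Gamma$, we put
\[
u_g(\mu) = \exp\Bigl( -i \sum_{s \in \Gamma} \mu(s)\, \omega_0(s^{-1},g) \Bigr).
\]

\begin{lem}\label{lem:u}
On each $P_S$ the functions $u_g$ are continuous, and they satisfy $u_g\, (g \cdot u_h) = \overline{\omega(g,h)}\, u_{gh}$.
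\end{lem}

\begin{proof}
The exponent is affine on each simplex, which gives continuity. We have
\[
(g \cdot u_h)(\mu) = \exp\Bigl(-i \sum_s \mu(s)\, \omega_0(s^{-1}g,h)\Bigr).
\]
The identity now follows by putting $t = s^{-1}$ in~\eqref{eq:cocycle} and integrating against $\mu$.
\end{proof}

The next proposition holds without any assumption on the assembly map.

\begin{prop}\label{prop:twist}
Let $\beta$ be an action of $\Gamma$ on a separable C$^*$-algebra $B$, and let $w$ be a $\beta$-cocycle with defect $\overline\omega$. Then there is an isomorphism
\[
\Ktop_*(\Gamma; B, \beta) \simeq \Ktop_*(\Gamma; B, \beta^w).
\]
If $(B',\beta',w')$ is another such triple, the isomorphism is natural for the equivariant homomorphisms $\phi \colon B \to B'$ satisfying $\phi(w_g b) = w'_g \phi(b)$ for all $g$ and $b$.
\end{prop}

\begin{proof}
Given a cycle $(E,F,U)$ for $(P_S; B,\beta)$, put
\begin{equation}\label{eq:twist}
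\tilde U_g \xi = u_g (U_g \xi) w_g^* \quad (g \in \Gamma,\ \xi \in E).
\end{equation}
We claim that $(E,F,\tilde U)$ is a cycle for $(P_S; B,\beta^w)$. By Lemma~\ref{lem:u}, $u$ and $w$ have the same defect, so
\[
\tilde U_g \tilde U_h \xi = u_g\,(g \cdot u_h)\, (U_{gh}\xi)\, \bigl(w_g \beta_g(w_h)\bigr)^* = u_{gh} (U_{gh}\xi) w_{gh}^* = \tilde U_{gh}\xi.
\]
Thus the even linear bijections $\tilde U_g$ form an action. It satisfies~\eqref{eq:covariant} for $\beta^w$, because
\begin{gather*}
\tilde U_g(f \xi b) = u_g\, (g \cdot f)(U_g\xi)\beta_g(b) w_g^* = (g \cdot f)(\tilde U_g \xi)\beta^w_g(b),\\
\langle \tilde U_g \xi, \tilde U_g \eta\rangle = w_g \langle U_g \xi, U_g \eta \rangle w_g^* = \beta^w_g(\langle \xi,\eta\rangle).
\end{gather*}
Condition~\eqref{eq:fredholm} does not involve the action. For~\eqref{eq:invariant}, put $F_g = U_g F U_g^{-1}$. This operator commutes with right multiplication by $w_g$, so that $\tilde U_g F \tilde U_g^{-1} = u_g F_g u_g^*$. If $f \in C_0(P_S)$, then also $u_g^* f \in C_0(P_S)$. Hence~\eqref{eq:invariant} and~\eqref{eq:fredholm} for the given cycle imply
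\[
u_g F_g (u_g^* f) \equiv u_g F (u_g^* f) \equiv u_g (u_g^* f) F = fF \equiv Ff
\]
modulo compact operators. This proves the claim.

The families $(u_g^*)_g$ and $(w_g^*)_g$ also have a common defect, the latter as a $\beta^w$-cocycle. The same construction with these families takes cycles for $\beta^w$ to cycles for $\beta$, and is inverse to~\eqref{eq:twist}. We thus have a bijection of cycles, which respects unitary equivalence and direct sums.

Let $\phi$ be as in the statement. Since $\phi(b w_g^*) = \phi(b) (w'_g)^*$ and $E = \overline{EB}$, we have $\eta w_g^* \otimes b' = \eta \otimes (w'_g)^* b'$ in $E \otimes_\phi B'$. Therefore
\[
\tilde U_g \xi \otimes w'_g \beta'_g(b') (w'_g)^* = u_g \bigl( U_g \xi \otimes \beta'_g(b') \bigr) (w'_g)^*,
\]
which says that the bijection commutes with the push-forward along $\phi$. Applied to the evaluation maps $C([0,1],B) \to B$, with $w$ constant along the interval, this shows that the bijection and its inverse preserve homotopy. We obtain a natural isomorphism between the groups $\KK^\Gamma_0(C_0(P_S),B)$ for $\beta$ and for $\beta^w$. Replacing $B$ with $C_0(\R,B)$ gives the same in degree one.

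Finally, the formula for $u_g$ does not depend on $S$. Hence these isomorphisms commute with the maps induced by the inclusions $P_S \subset P_{S'}$, and they pass to the limit.
\end{proof}

\subsection{Invariance of the K-groups}

\begin{thm}[{\cite[Theorem~1]{Yam}}]\label{thm:main}
Suppose that the discrete group $\Gamma$ satisfies the Baum--Connes conjecture with coefficients, and that $\omega = e^{i\omega_0}$ for an $\R$-valued $2$-cocycle $\omega_0$ on $\Gamma$. Then $K_j(A_\omega) \simeq K_j(A)$ for every $C^*_r(\Gamma)$-C$^*$-algebra $A$ and $j = 0,1$.
\end{thm}

\begin{proof}
If $A$ is separable, so is $B_A$. With $w$ as in~\eqref{eq:w}, we have
\begin{align*}
K_j(A) &\simeq K_j(B_A \rtimes_\beta \Gamma) \simeq \Ktop_j(\Gamma; B_A, \beta)\\
&\simeq \Ktop_j(\Gamma; B_A, \beta^w) \simeq K_j(B_A \rtimes_{\beta^w} \Gamma) \simeq K_j(A_\omega).
\end{align*}
The first and last isomorphisms come from Proposition~\ref{prop:duality}, the middle one from Proposition~\ref{prop:twist}, and the other two from the assembly maps.

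All five are natural for equivariant inclusions. A general $A$ is the inductive limit of its subalgebras $A'$ generated by countably many homogeneous elements, and $A_\omega$ is the inductive limit of the corresponding subalgebras $A'_\omega$. The assertion follows by continuity of K-theory.
\end{proof}

\section{Concluding remarks}

\begin{rmk}
The real cocycle $\omega_0$ enters only through Lemma~\ref{lem:u}, where it allows us to take convex combinations. That lemma is the familiar averaging argument for the vanishing of $H^2(H,\R)$ when $H$ is finite, carried out for all finitely supported probability measures at once. Evaluating $u$ at the uniform measure on a finite subgroup $H$ trivializes $\omega|_H$, which is the input for the going-down argument in~\cite{Yam}. Here these trivializations are already values of one continuous family on the Rips complexes, so nothing remains to be patched together.
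\end{rmk}

\begin{rmk}
For $\Gamma = \Z^n$ and $\omega_0(x,y) = (\theta x, y)$ with a real matrix $\theta$, we have $u_g(\mu) = e^{i(\theta x, g)}$, where $x \in \R^n$ is the barycenter of $\mu$. So for the noncommutative tori, the operators $u_g U_g$ in~\eqref{eq:twist} are the usual magnetic translations.
\end{rmk}

\begin{rmk}
We have treated only the main theorem of~\cite{Yam}. For the KK-equivalence under the strong Baum--Connes conjecture and the index pairing with spectral triples we refer to that paper, and for locally compact groups to~\cite{BNS,BE23}.
\end{rmk}

\end{document}
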